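\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\title[Ordering the Alphabet Optimally]{Ordering the Alphabet Optimally: The Exact Complexity of Minimizing Burrows--Wheeler Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{algo}{Algorithm}
\newtheorem{ques}{Question}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\BBB}{\mathcal{B}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lt}[1]{\mathsf{#1}}
\newcommand{\sent}{\text{\textup{\$}}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
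\DeclareMathOperator{\cost}{cost}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The number of runs in the Burrows--Wheeler transform of a word depends on the order chosen for its $\sigma$ letters.
Bentley, Gibney and Thankachan proved in 2020 that finding the best order is NP-hard, leaving a gap between their lower bound and the trivial search over all $\sigma!$ orders.
We close this gap.
We give an algorithm that finds the best order in time $(2r/\sigma)^{O(\sigma)}$, up to a polynomial factor, where $r$ is the minimum number of runs.
We then prove that, under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor throughout the range $2\leq r/\sigma\leq\sigma$.
We also decide in polynomial time whether $r=\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

The Burrows--Wheeler transform (BWT) \cite{cBW} of a word $w$ of length $n$ is obtained by sorting the $n$ rotations of $w$ lexicographically and writing down the last letter of each.
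A \emph{run} is a maximal block of equal letters.
The number of runs in the BWT governs the size of compressed indexes for repetitive texts \cite{cGNP}.
It also has a dynamical meaning: the primitive words with only one run per letter are the codings of discrete interval exchanges \cite{cFZ1}.

To sort the rotations we must first order the $\sigma$ letters of the alphabet, and this choice affects the compression \cite{cChapinTate}.
The \emph{alphabet ordering problem} asks for an order that gives the fewest runs.
We write $r$ for this minimum, so that $\sigma\leq r\leq n$.

Trying every order takes time $O(\sigma!\,n)$.
Bentley, Gibney and Thankachan \cite{cBGT} proved that the problem is NP-hard, and that under the Exponential Time Hypothesis (ETH) it cannot be solved in time $2^{o(\sigma+\sqrt n)}$.
Efficient algorithms exist for two variants.
In one, only the delimiters of a collection of strings are reordered \cite{cBGT}.
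In the other, the alphabet is fixed and each context receives its own order \cite{cGMRS}.
The problem itself has been treated by heuristics \cite{cMajor}, and to our knowledge exhaustive search has remained the best exact method.
The distance between the known upper and lower bounds leaves two questions.

\begin{ques}\label{Q1}
Is there an exact algorithm that improves on exhaustive search, for instance one that is single-exponential in the number of runs or in the length?
\end{ques}

\begin{ques}\label{Q2}
Can the factor $\sigma!$ be replaced by $2^{O(\sigma)}$ for all words, as it can for the traveling salesman problem?
\end{ques}

The first main result of this paper answers Question \ref{Q1} affirmatively.

\begin{main}\label{MAIN1}
There is a deterministic algorithm that finds an optimal alphabet order in time
$$
\left(\frac{11\,r}{\sigma}\right)^{3\sigma} n^{O(1)}.
$$
Its running time is also at most $2^{10r}n^{O(1)}$, and hence at most $2^{O(n)}$.
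\end{main}

The precise statement is Theorem \ref{THM_ALGO}.
It holds whether or not the word ends in a sentinel that is required to be the least letter.
The algorithm places the letters one at a time, as in the dynamic program of Bellman \cite{cBellman} and of Held and Karp \cite{cHeldKarp}.
Here, however, it must remember the most recently placed child at every node of the suffix tree.
We show that these nodes have fewer than $2r$ different sets of children.
All of the required information can then be decoded from the number of sets in which each letter is the most recent one.

The second main result shows that this running time is sharp, and it answers Question \ref{Q2} negatively under ETH.

\begin{main}\label{MAIN2}
Assume ETH, and let $t$ be a function with $2\leq t(\sigma)\leq\sigma$ that satisfies the mild regularity conditions of Definition \ref{DEF_ADM}.
The alphabet ordering problem cannot be solved in time $2^{o(\sigma\log t(\sigma))}$ on words of length $n\leq\sigma\, t(\sigma)$.
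In particular, it cannot be solved in time $2^{o(\sigma\log\sigma)}n^{O(1)}$ or in time $2^{o(n)}$.
\end{main}

This is proved as Theorem \ref{THM_SHARP} and Corollary \ref{COR_SHARP}.
Since $r\leq n$, the two results and exhaustive search together determine the complexity of the problem under ETH.
Up to a polynomial factor it is
$$
2^{\Theta(\sigma\log\min\{\sigma,\,2r/\sigma\})}\qquad\mbox{for } r\geq 2\sigma .
$$
The extreme case $r=\sigma$ behaves differently, and we recognize it in polynomial time in Theorem \ref{THM_CLUSTER}.

\subsection{Outline of Paper}

Section \ref{SEC_DEF} fixes notation and expresses the number of runs as a sum over the suffix tree.
Section \ref{SEC_MAIN1} proves the first main theorem.
The two counting lemmas are in Section \ref{SSEC_RECORDS}, and they are followed by the algorithm, an example and the proof.

Section \ref{SEC_MAIN2} proves the second main theorem in two steps.
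Lemma \ref{LEM_COLOR} encodes graph coloring by tests on quadruples of letters.
Lemma \ref{LEM_WORD} packs these tests into one word, and the number of new letters it needs is only of the order of the square root of the number of tests.
Appendix \ref{SEC_CLUSTER} treats the case $r=\sigma$.

\section{Definitions}\label{SEC_DEF}

An \emph{order} always means a linear order, and $\log$ is taken to base $2$.
For a positive integer $M$ we let $[M]=\{1,\dots,M\}$.

\subsection{The Transform}

Let $w=w_0w_1\cdots w_{n-1}$ be a \emph{primitive} word, meaning that it is not a power of a shorter word.
Its alphabet $\Sigma$ is the set of letters that occur in it, and we assume $\sigma=|\Sigma|\geq 2$.
Indices are read modulo $n$.

\begin{defi}
For $i\in\ZZ/n\ZZ$, the $i^{th}$ \emph{rotation} of $w$ is the infinite word $w_iw_{i+1}w_{i+2}\cdots$, and its \emph{label} is $w_{i-1}$.
Given an order $<$ on $\Sigma$, the \emph{BWT} of $w$ is the sequence of labels of the rotations, listed in lexicographic order.
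We let $r(w,<)$ be its number of runs, and we let $r(w)$ be the minimum of $r(w,<)$ over all orders.
\end{defi}

By primitivity, two distinct rotations differ within their first $n$ letters.

It is common to end a text with a \emph{sentinel} $\sent$ that occurs nowhere else, which makes any text primitive.
One may then require $\sent$ to be the least letter.
We call this the \emph{sentinel version} of the problem, and we prove all results for both versions.

\subsection{Branching Words and Breaks}

A \emph{factor} is a finite prefix of a rotation.
For a factor $u$ let
$$
R(u)=\{c\in\Sigma:~uc\mbox{ is a factor}\}.
$$

\begin{defi}
A factor $u$ is \emph{branching} if $|R(u)|\geq2$.
We let $\BBB$ be the set of branching factors, and we let
$$
\HHH=\{R(u):~u\in\BBB\}
$$
be the family of their \emph{extension sets}, without repetitions.
\end{defi}

The branching factors are the internal nodes of the suffix tree, that is, of the compact trie of the rotations.
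There are fewer than $n$ of them, and each has length less than $n$.
So $\BBB$ and $\HHH$ can be computed in polynomial time.
Neither depends on an order.

Now fix an order $<$.
Two consecutive rotations in the sorted list have a longest common prefix $u\in\BBB$, and they continue with letters $c<c'$ that are consecutive in $R(u)$.
Conversely, each such triple $(u,c,c')$ comes from exactly one pair of consecutive rotations, namely the last rotation with prefix $uc$ and the first with prefix $uc'$.
We call the triple a \emph{break at $u$} if these two rotations have different labels.
Then
\begin{equation}\label{EQ_BREAKS}
r(w,<)=1+\mbox{(number of breaks)}.
\end{equation}

\subsection{The Exponential Time Hypothesis}

ETH asserts that, for some $\varepsilon>0$, no algorithm solves $3$-SAT with $N$ variables in time $O(2^{\varepsilon N})$.
We use it only through the following consequence of the sparsification lemma \cite{cIPZ}; see \cite[Chapter 14]{cCygan}.

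\begin{prop}\label{PROP_ETH}
Under ETH there is an $\varepsilon>0$ such that no algorithm decides $3$-colorability of a graph in time $O(2^{\varepsilon N})$, where $N$ is the total number of vertices and edges.
\end{prop}

\section{Main Result}\label{SEC_MAIN1}

We first bound the amount of information that must be remembered about a partly built order.
We then describe the algorithm, illustrate it, and prove that it is correct.

\subsection{Extension Sets and Records}\label{SSEC_RECORDS}

A word can have many more branching factors than runs, but it cannot have many more extension sets.
The proof extends pairs of consecutive rotations to the left, as is done to bound the size of suffixient sets in \cite{cSuffixient}.

\begin{lemm}\label{LEM_SETS}
We have $|\HHH|\leq 2r(w)-3$.
\end{lemm}

\begin{proof}
Fix an optimal order and let $r=r(w)$.
For a letter $a$ we have $R(au)\subseteq R(u)$ whenever $au$ is a factor.
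So $\BBB$ is a tree, rooted at the empty word, in which the parent of $au$ is $u$.
Call $u\in\BBB$ \emph{marked} if there is a break at $u$.
By \eqref{EQ_BREAKS}, at most $r-1$ words are marked.

Suppose that $u$ is unmarked, and let $c<c'$ be consecutive in $R(u)$.
The two rotations belonging to $(u,c,c')$ have a common label $a$.
Hence $au$ is a child of $u$ and $c,c'\in R(au)$.
This shows that $u$ has a child.
It also shows that if $au$ is the only child, then $R(au)=R(u)$.

Every leaf is therefore marked, so at most $r-2$ words have two or more children.
For $S\in\HHH$, a longest word $u$ with $R(u)=S$ must be marked or have two or more children.
Thus $|\HHH|\leq(r-1)+(r-2)$.
\end{proof}

\begin{defi}
Let $Y\subseteq\Sigma$ be given an order.
The \emph{record} of this order is the map $\omega:\HHH\to Y\cup\{*\}$ defined by
$$
\omega(S)=\begin{cases}\max(S\cap Y),&\mbox{if }S\cap Y\neq\emptyset,\\ *,&\mbox{otherwise.}\end{cases}
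$$
We say that $c\in Y$ \emph{wins} $S$ if $\omega(S)=c$.
The \emph{score} of $c$ is the number of sets that it wins.
\end{defi}

The first assertion of the next lemma is known in the theory of hypergraphic polytopes, whose vertices are the score vectors of acyclic orientations \cite{cBBM}.
We include the short proof, which recovers the winners from the last letter backwards.

\begin{lemm}\label{LEM_DECODE}
Two orders on $Y$ that give each letter the same score have the same record.
Consequently, the orders on $Y$ have at most $\binom{|\HHH|+\sigma}{\sigma}$ different records.
\end{lemm}

\begin{proof}
We prove the first assertion for every finite family $\HHH$ of sets, by induction on $|Y|$.
It is clear if $Y$ is empty.
Otherwise let $c$ be the greatest letter in the first order.
It wins every set that contains it, so its score is the number of such sets.
It has the same score in the second order, so it wins all of these sets there too.
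Delete $c$ from $Y$ and delete these sets from $\HHH$.
The scores of the other letters do not change, and the inductive hypothesis applies.

The scores form a vector of at most $\sigma$ non-negative integers with sum at most $|\HHH|$, which gives the second assertion.
\end{proof}

\subsection{The Algorithm}\label{SSEC_ALGO}

We build an order from its least letter to its greatest.
Let $\GGG$ be the acyclic directed graph whose vertices are the pairs $(Y,\omega)$, where $Y\subseteq\Sigma$ and $\omega$ is the record of some order on $Y$.
For each $c\notin Y$ there is an edge, which \emph{places} $c$, from $(Y,\omega)$ to $(Y\cup\{c\},\omega')$, where
$$
\omega'(S)=\begin{cases}c,&\mbox{if }c\in S,\\ \omega(S),&\mbox{otherwise.}\end{cases}
$$
The \emph{source} is the vertex with $Y=\emptyset$.
Orders on $\Sigma$ correspond bijectively to paths of length $\sigma$ from the source.
Let $\Omega$ be the set of records of orders on $\Sigma$.

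An order on $\Sigma$ has a \emph{minimum map} $f(S)=\min S$ and a \emph{maximum map} $g(S)=\max S$ on $\HHH$.
Both lie in $\Omega$, because $f$ is the record of the reversed order.

When we place $c'$, the current record tells us all triples $(u,c,c')$ that are created.
Whether such a triple is a break depends on two labels, and these may depend on letters that have not yet been placed.
(The first and last labels below a node also drive the algorithm of \cite{cGMRS}.)
However, the two labels depend only on $f$ and $g$, which we can guess in advance.

To make this precise, take $f\in\Omega$ and a factor $v$ of length at most $n$.
Extend $v$ one letter at a time until it has length $n$.
Append $f(R(u))$ if the current word $u$ is branching, and append the only possible letter if it is not.
The result is a prefix of exactly one rotation, and we call its label $\first_f(v)$.
For $g\in\Omega$ we define $\last_g(v)$ by the same procedure with $g$ in place of $f$.
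If an order has minimum map $f$ and maximum map $g$, then these are the labels of the first and last rotations with prefix $v$.
So its triple $(u,c,c')$ is a break if and only if
\begin{equation}\label{EQ_TEST}
\last_g(uc)\neq\first_f(uc').
\end{equation}

\begin{algo}\label{ALGO_MAIN}
The input is a primitive word $w$.
\begin{enumerate}
\item Compute $\BBB$ and $\HHH$. Construct $\GGG$ by a search from the source, and read off $\Omega$.
\item In the sentinel version, delete each edge leaving the source that does not place $\sent$. The set $\Omega$ is left unchanged.
\item For each pair $(f,g)\in\Omega\times\Omega$, take a new copy of $\GGG$ and do the following.
\begin{enumerate}
\item\label{STEP_DELETE} Delete the edge that places $c$ at $(Y,\omega)$ if some $S\in\HHH$ satisfies $c\in S$, $\omega(S)=*$ and $f(S)\neq c$.
\item\label{STEP_WEIGHT} If this edge remains, let its weight be the number of $u\in\BBB$ such that
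$$
c\in R(u),\quad \omega(R(u))\neq *\quad\mbox{and}\quad \last_g\big(u\,\omega(R(u))\big)\neq\first_f(uc).
$$
\item Find a path of least weight from the source to $(\Sigma,g)$, if there is a path.
\end{enumerate}
\item Output the order given by the lightest of the paths found.
\end{enumerate}
\end{algo}

\subsection{An Example}

\begin{exam}
Let $w=mississippi\sent$.
The empty word has extension set $\Sigma$, and the other branching factors have
$$
R(i)=\{\sent,p,s\},\quad R(p)=\{i,p\},\quad R(s)=\{i,s\},
$$
$$
R(si)=R(ssi)=R(issi)=\{p,s\}.
$$
So $|\BBB|=7$ and $|\HHH|=5$.

In the order $\sent<s<i<p<m$, the letters $m$, $p$, $i$ have scores $1$, $3$, $1$.
These numbers alone give back the record.
The letter $m$ lies in only one set, so it wins $\Sigma$.
The letter $p$ lies in three of the remaining sets, so it wins all three.
This leaves $\{i,s\}$ for $i$.

Let $f$ and $g$ be the minimum and maximum maps of this order.
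The five edges of its path have weights $0,1,2,3,1$.
For instance, placing $p$ creates breaks at the empty word, at $p$ and at $issi$.
The total weight is $7$, and the BWT is $iiisspmsspi\sent$, which has $8$ runs.
\end{exam}

\subsection{Main Theorem and Proof}

\begin{theo}\label{THM_ALGO}
Algorithm \ref{ALGO_MAIN} outputs an optimal order in either version of the problem.
With $r=r(w)$, its running time is at most
$$
\min\left\{\left(\frac{11\,r}{\sigma}\right)^{3\sigma},~2^{10r}\right\}\cdot n^{O(1)}.
$$
\end{theo}

\begin{proof}
Fix $(f,g)\in\Omega\times\Omega$.
The path of an order survives Step \eqref{STEP_DELETE} exactly when, for each $S\in\HHH$, the first letter of $S$ to be placed is $f(S)$.
It ends at $(\Sigma,g)$ exactly when its maximum map is $g$.
So the paths considered for $(f,g)$ are those of the allowed orders with minimum map $f$ and maximum map $g$.

Along such a path, suppose that $c\in R(u)$ is placed at $(Y,\omega)$.
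Then $\omega(R(u))$ is the predecessor of $c$ in $R(u)$, or $*$ if there is none.
By \eqref{EQ_TEST}, Step \eqref{STEP_WEIGHT} counts each break once, at the moment when its larger letter is placed.
By \eqref{EQ_BREAKS}, the weight of the path is $r(w,<)-1$.
Every allowed order is considered for one pair $(f,g)$, so the output is optimal.

Let $B=\binom{|\HHH|+\sigma}{\sigma}$.
By Lemma \ref{LEM_DECODE} we have $|\Omega|\leq B$, and $\GGG$ has at most $2^\sigma B$ vertices.
Each vertex has at most $\sigma$ outgoing edges, and each weight is computed in polynomial time.
Since $\GGG$ is acyclic, a lightest path is found in one pass.
The total time is therefore $2^\sigma B^3n^{O(1)}$.

Lemma \ref{LEM_SETS} and $\sigma\leq r$ give $|\HHH|+\sigma\leq 3r$, so
$$
B\leq\binom{3r}{\sigma}\leq\min\left\{\left(\frac{3\mathrm{e}\,r}{\sigma}\right)^{\sigma},~2^{3r}\right\}.
$$
The claimed bounds follow from $2(3\mathrm{e})^3<11^3$ and $\sigma\leq r$.
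\end{proof}

\section{Sharpness of Theorem \ref{THM_ALGO}}\label{SEC_MAIN2}

For $t\geq2$, Theorem \ref{THM_ALGO} handles all words with $r(w)\leq\sigma t$ in time $2^{O(\sigma\log t)}n^{O(1)}$.
We now show that this exponent is needed even under the stronger assumption $n\leq\sigma t$.

\begin{defi}\label{DEF_ADM}
An integer-valued function $t$ on the integers $\sigma\geq2$ is \emph{admissible} if $t(\sigma)$ is computable in time polynomial in $\sigma$ and
$$
2\leq t(\sigma)\leq\sigma,\qquad t(\sigma+1)\leq t(\sigma)^2\qquad\mbox{for all }\sigma\geq 2.
$$
\end{defi}

\begin{theo}\label{THM_SHARP}
Under ETH there is a $\delta>0$ with the following property.
For every admissible $t$, no algorithm solves the alphabet ordering problem in time $O(2^{\delta\sigma\log t(\sigma)})$ on all words of length at most $\sigma\,t(\sigma)$.
This holds for both versions of the problem.
\end{theo}

Taking $t(\sigma)=\sigma$ and $t(\sigma)=2$, and recalling that $r\leq n$, gives the following.

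\begin{coro}\label{COR_SHARP}
Under ETH, the alphabet ordering problem cannot be solved in time $2^{o(\sigma\log\sigma)}n^{O(1)}$, in time $2^{o(n)}$, or in time $2^{o(r)}n^{O(1)}$.
\end{coro}

The reduction passes through an ordering problem on quadruples.

\begin{defi}
Let $X$ be the disjoint union of finite sets $X_1,X_2,X_3,X_4$.
A \emph{test} $[x,y\mid x',y']$ consists of one letter from each $X_s$, with the four letters divided into two pairs.
Given an order $\prec$ on $X$, color one pair $0$ and the other $1$, and list the four colors in the order of their letters.
The \emph{cost} of the test is the number of runs in this list.
For a list $\Lambda$ of tests, $\cost(\Lambda,\prec)$ is the sum of their costs.
\end{defi}

The cost is $2$ if one pair lies entirely before the other, $3$ if the pairs are nested, and $4$ if they alternate.
Reversing the order does not change it.

The next lemma uses two known devices.
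One is to group the vertices of a graph into variables with a large domain, as in \cite{cTraxler}.
The other is to store the value of a variable as the position of a letter among markers, as in the lower bound of Kim and Gon\c{c}alves for permutation constraints of arity four \cite{cKimGoncalves}.

\begin{lemm}\label{LEM_COLOR}
Let $\Gamma$ be a graph with $N\geq1$ vertices and edges in total, let $h\geq1$ be an integer, and let $q=3^h$.
In time polynomial in $N$ and $q$ we can construct a set $X$, a list $\Lambda$ of $D^2$ tests and an integer $\theta$, where
$$
|X|=O(N/h+q)\quad\mbox{and}\quad D^2=O(Nq^3),
$$
such that:
\begin{enumerate}
\item if $\Gamma$ is $3$-colorable, then $\cost(\Lambda,\prec)=\theta$ for some order $\prec$, and
\item if it is not, then $\cost(\Lambda,\prec)\geq\theta+2$ for every order $\prec$.
\end{enumerate}
\end{lemm}

\begin{proof}
After adding fewer than $h$ isolated vertices, divide the vertices into groups of size $h$.
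Number the $3$-colorings of each group, proper or not, by $0,\dots,q-1$.
Each group $\gamma$ receives two variables $u_\gamma$ and $v_\gamma$ that take these numbers as values.

A \emph{constraint} will be a pair of variables $(u,v)$ together with a set of forbidden pairs of values.
For each group $\gamma$ we constrain $(u_\gamma,v_\gamma)$ to be equal.
For each edge of $\Gamma$, with endpoints in groups $\gamma$ and $\gamma'$, we constrain $(u_\gamma,v_{\gamma'})$ to give the endpoints different colors.
There are at most $N$ constraints, and they can all be satisfied if and only if $\Gamma$ is $3$-colorable.

We put the following letters in the four sets:
$$
\begin{array}{ll}
X_1:~\mbox{all }u_\gamma\mbox{ and }u_1^*,\dots,u_q^*,\qquad & X_2:~a_0,\dots,a_q,\\[2pt]
X_3:~b_0,\dots,b_q, & X_4:~\mbox{all }v_\gamma\mbox{ and }v_1^*,\dots,v_q^*.
\end{array}
$$
Each $X_s$ also receives two \emph{anchors} $\bot_s$ and $\top_s$.
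Since costs are invariant under reversal, we consider only orders with $\bot_1\prec\top_2$.

\smallskip
\emph{Frame tests.}
Fix a constraint on $(u,v)$.
We want to force the $4q+5$ comparisons
\begin{equation}\label{EQ_FRAME}
\begin{gathered}
a_0\prec u_1^*\prec a_1\prec\dots\prec u_q^*\prec a_q\prec b_0\prec v_1^*\prec b_1\prec\dots\prec v_q^*\prec b_q,\\
a_0\prec u\prec a_q,\qquad b_0\prec v\prec b_q.
\end{gathered}
\end{equation}
Each has the form $x\prec x'$ with $x\in X_s$, $x'\in X_{s'}$ and $s\neq s'$.
For this comparison we take the test $[x,\bot_{s''}\mid x',\top_{s'''}]$, where $s''<s'''$ are the other two indices.
We also take the six \emph{anchor tests} $[\bot_s,\bot_{s'}\mid\top_{s''},\top_{s'''}]$, one for each two-element set $\{s,s'\}$.
These are the $4q+11$ \emph{frame tests} of the constraint.

Suppose that they all have cost $2$.
By the anchor tests, the truth of $\bot_s\prec\top_{s'}$ is unchanged when one index is changed and the two indices stay distinct.
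Such changes connect all pairs of distinct indices, so $\bot_s\prec\top_{s'}$ whenever $s\neq s'$.
The other frame tests now imply \eqref{EQ_FRAME}.
Conversely, if \eqref{EQ_FRAME} holds, the letters $\bot_s$ come first and the letters $\top_s$ come last, then all frame tests have cost $2$.

\smallskip
\emph{Penalty tests.}
Assume \eqref{EQ_FRAME}.
We give $u$ the value $i$ if $a_i\prec u\prec a_{i+1}$, and we give $v$ the value $j$ if $b_j\prec v\prec b_{j+1}$.
Let $\alpha_i=1$ if $a_i\prec u$ and $\alpha_i=-1$ otherwise.
Define $\beta_j$ in the same way from $b_j$ and $v$.
Since $u$ and $a_i$ both precede $v$ and $b_j$, there are four possible arrangements of these letters.
Checking them shows that
$$
[u,v\mid a_i,b_j]\mbox{ has cost }\frac{7+\alpha_i\beta_j}{2},\qquad
[u,b_j\mid a_i,v]\mbox{ has cost }\frac{7-\alpha_i\beta_j}{2}.
$$
For each forbidden pair $(i,j)$ we take the four \emph{penalty tests}
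$$
[u,v\mid a_i,b_j],\quad[u,v\mid a_{i+1},b_{j+1}],\quad[u,b_{j+1}\mid a_i,v],\quad[u,b_j\mid a_{i+1},v].
$$
Their total cost is
$$
14+\tfrac12(\alpha_i-\alpha_{i+1})(\beta_j-\beta_{j+1}).
$$
This equals $16$ if $(u,v)$ has the values $(i,j)$, and it equals $14$ otherwise.

\smallskip
\emph{The list.}
For each constraint we list its penalty tests once and its frame tests $W=8q^2$ times.
If the constraint forbids $\varphi\leq q^2$ pairs, call
$$
2W(4q+11)+14\varphi
$$
its \emph{base cost}.
If one of its frame tests has cost more than $2$, then its tests exceed the base cost by at least $W-6\varphi\geq2$, because each penalty test costs at least $2$.
Otherwise \eqref{EQ_FRAME} holds.
In that case its tests have exactly the base cost if the constraint is satisfied, and they cost $2$ more if it is not.

We have listed $O(Nq^3)$ tests.
Add copies of one anchor test, each with base cost $2$, until their number is a perfect square $D^2$.
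Let $\theta$ be the sum of all base costs.
A satisfying assignment gives an order of cost $\theta$, obtained by putting the anchors at the two ends and each variable in the gap given by its value.
Conversely, an order of cost less than $\theta+2$ satisfies \eqref{EQ_FRAME} for every constraint, and the values it defines satisfy every constraint.
\end{proof}

We next turn a list of tests into a word.
We cannot give each test a letter of its own, since there are many more tests than the intended size of the alphabet.
Instead we arrange the tests in a square and name each one by its row and its column.
Shared names could create unintended merges of runs.
We prevent these by repeating every row and every column.

\begin{lemm}\label{LEM_WORD}
Let $\Lambda$ be a list of $D^2\geq1$ tests in which every letter of $X$ occurs, and let $p\geq0$ be an integer.
In time polynomial in $D$ and $p$ we can construct an integer $C$ and a word $w$ of length $144D^2+p+1$, ending in a sentinel, over an alphabet $\Sigma\supseteq X$ of size $|X|+22D+p+5$, such that:
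\begin{enumerate}
\item every order $<$ on $\Sigma$, with restriction $\prec$ to $X$, satisfies
$$r(w,<)\geq C+4\cost(\Lambda,\prec)-5,$$
\item every order $\prec$ on $X$ extends to an order $<$ on $\Sigma$, with least letter $\sent$, that satisfies
$$r(w,<)\leq C+4\cost(\Lambda,\prec)+1.$$
\end{enumerate}
\end{lemm}

\begin{proof}
Arrange the tests in a $D\times D$ square.
Use four copies of this square to fill an $M\times M$ array, where $M=2D$.
We index its rows by $e\in[M]$ and its columns by $k\in[M]$.
For the test in position $(e,k)$ and for $s\in[4]$, let $x(e,k,s)$ be its letter in $X_s$, and let $\kappa(e,k,s)\in\{0,1\}$ be the color of that letter.

Call two indices in $[M]$ \emph{twins} if they differ by $D$.
Twin rows are equal, and so are twin columns.
We will use the following observation.
\begin{itemize}
\item[$(\dagger)$] If two non-empty subsets of $[M]$ are both closed under taking twins, then in no order on $[M]$ is the maximum of one equal to the minimum of the other.
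\end{itemize}
Indeed, the twin of such an element would lie both below it and above it.

For each triple $(e,k,s)$ we form the \emph{block}
\begin{equation}\label{EQ_BLOCK}
\lt A_e\;\;\lt L_{e,\kappa(e,k,s)}\;\;\lt K_k\;\;\lt E_e\;\;x(e,k,s)\;\;\lt F_e\;\;\lt G_k\;\;\lt Z_s\;\;\lt Q_{k,s},
\end{equation}
in which all letters except $x(e,k,s)$ are new.
There are $11M+4$ new letters and $J=4M^2$ blocks.
Let $w$ be the concatenation of the blocks in the numerical lexicographic order of $(e,k,s)$, followed by a \emph{tail} $y_1\cdots y_p\sent$ of further new letters.
The length and the alphabet size are as claimed.

The rotations that start in blocks fall into nine \emph{classes}, according to the position in \eqref{EQ_BLOCK} where they start.
Fix an order $<$ on $\Sigma$.
For each class, we count the runs in the subsequence of the BWT formed by the labels of that class.
A \emph{group} will be a set of rotations with a given prefix, so it is consecutive in the sorted list.

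\smallskip
\emph{Class $\lt A$ has $J$ runs.}
In block $(e,k,s)$ the label is $\lt Q_{k',s'}$, where $(k',s')$ is the cyclic predecessor of $(k,s)$ in $[M]\times[4]$.
The only exception is the first block, where the label is $\sent$.
So different pairs $(k,s)$ give different labels, and the labels in the group $\lt A_e$ are distinct.
Every test uses both colors.
Hence the first rotation of each group comes from the column $k$ with least $\lt K_k$, and the last comes from the column with greatest $\lt K_k$.
These columns differ, so no run continues from one group to the next.

\smallskip
\emph{Class $\lt L$ has at least $M$ runs.}
The labels are the $M$ letters $\lt A_e$.
Equality holds if $\lt L_{e,0}$ and $\lt L_{e,1}$ are consecutive for each $e$.

\smallskip
\emph{Class $\lt K$ has $4\cost(\Lambda,\prec)$ runs.}
The group $\lt K_k\lt E_e$ has four rotations, sorted by $x(e,k,s)$ and labeled by $\lt L_{e,\kappa(e,k,s)}$.
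Its number of runs is the cost of the test in position $(e,k)$.
Consecutive groups belong to different rows: either they have the same $k$, or they belong to the rows with greatest and least $\lt E_e$.
Therefore they have no label in common.
Each test of $\Lambda$ appears four times in the array.

\smallskip
\emph{Class $\lt E$ has $J$ runs.}
The group $\lt E_e\,x\,\lt F_e$ has one rotation for each column $k$ whose test in row $e$ contains $x$.
These rotations are sorted by $\lt G_k$ and have the distinct labels $\lt K_k$.
The set of such columns is closed under taking twins.
By $(\dagger)$, no run continues from one group to the next.

\smallskip
\emph{Class $x$ has $P$ runs}, where $P$ is the number of pairs $(x,e)$ such that $x\in X$ occurs in row $e$.
The group $x$ is sorted first by $\lt F_e$ and has the labels $\lt E_e$.
So it has one run for each row that contains $x$.
The set of such rows is closed under taking twins, and $(\dagger)$ applies again.

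\smallskip
\emph{Class $\lt F$ has $J$ runs.}
The group $\lt F_e\lt G_k$ has four rotations, sorted by $\lt Z_s$ and labeled by $x(e,k,s)\in X_s$.
The indices $s$ appear in the same order in every group, and the sets $X_s$ are disjoint.
So any two consecutive labels differ.

\smallskip
\emph{Class $\lt G$ has between $J-2$ and $J$ runs.}
The group $\lt G_k\lt Z_s\lt Q_{k,s}$ has $M$ rotations with the distinct labels $\lt F_e$.
Unless $(k,s)=(M,4)$, the next letter is $\lt A_e$.
The group then begins with the row of least $\lt A_e$ and ends with the row of greatest $\lt A_e$.
So equal consecutive labels can occur only at the two ends of the one exceptional group.

\smallskip
\emph{Class $\lt Z$ has between $4M-3$ and $4M$ runs.}
The group $\lt Z_s$ is sorted first by $\lt Q_{k,s}$ and has the labels $\lt G_k$, so it has $M$ runs.
There are four such groups.

\smallskip
\emph{Class $\lt Q$ has at least $4$ runs.}
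The labels are the four letters $\lt Z_s$.
Equality holds if, for each $s$, the letters $\lt Q_{k,s}$ are consecutive.

\smallskip
It remains to consider the $p+1$ rotations that start in the tail.
Their labels are $\lt Q_{M,4},y_1,\dots,y_p$.
Let
$$
C=4J+5M+P+4+p.
$$

For the first item, delete the tail rotation with label $\lt Q_{M,4}$.
This cannot increase the number of runs.
The nine classes and the rest of the tail now have pairwise disjoint sets of labels.
So the number of runs is at least $p$ plus the sum of the nine counts, and this is at least $C+4\cost(\Lambda,\prec)-5$.

For the second item, extend $\prec$ as follows.
The tail letters come first, starting with $\sent$.
Each of the nine families of letters in \eqref{EQ_BLOCK} forms an interval, and we arrange equality for classes $\lt L$ and $\lt Q$.
Each class then occupies an interval of the BWT.
So the number of runs is at most $p+1$ plus the sum of the nine counts, and this is at most $C+4\cost(\Lambda,\prec)+1$.
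\end{proof}

\begin{proof}[Proof of Theorem \ref{THM_SHARP}]
Let $c\geq1$ be an integer constant, to be chosen below.
The implied constants in the estimates for the length and the alphabet size depend on neither $c$ nor $t$.

Let $\Gamma$ be a graph with $N$ vertices and edges in total, where $N$ is large.
Let $\sigma\geq2$ be the least integer with $\sigma\log t(\sigma)\geq cN$, and write $\tau=t(\sigma)$.
Then $\sigma\leq cN$, and $\sigma\to\infty$ as $N\to\infty$.
By admissibility and the minimality of $\sigma$,
\begin{equation}\label{EQ_SIGMA}
cN\leq\sigma\log\tau\leq4(\sigma-1)\log t(\sigma-1)<4cN.
\end{equation}

Apply Lemma \ref{LEM_COLOR} with $h=\max\{1,\lfloor\frac18\log_3\tau\rfloor\}$.
Then $h\geq\frac1{16}\log_3\tau$ and $q\leq3\tau^{1/8}$.
By \eqref{EQ_SIGMA},
$$
D^2=O(Nq^3)=O\left(\frac{\sigma\,\tau^{3/8}\log\tau}{c}\right)=O\left(\frac{\sigma\tau}{c}\right).
$$
Since $\tau\leq\sigma$, we also have
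$$
|X|+22D+5=O\left(\frac\sigma c+\sigma^{1/8}+\sigma^{11/16}\sqrt{\log\sigma}\right).
$$
We may therefore fix $c$, independently of $t$, so that for all large $N$
$$
144D^2\leq\frac{\sigma\tau}{2}\qquad\mbox{and}\qquad|X|+22D+5\leq\sigma.
$$

Every letter of $X$ occurs in a frame test, so we may apply Lemma \ref{LEM_WORD}.
Choose $p$ so that the alphabet has exactly $\sigma$ letters.
The resulting word $w$ has length at most $\sigma\tau/2+\sigma\leq\sigma\tau$, and it is built in time polynomial in $N$.

If $\Gamma$ is $3$-colorable, then some order with least letter $\sent$ gives at most $C+4\theta+1$ runs.
If it is not, then every order gives at least
$$
C+4(\theta+2)-5=C+4\theta+3
$$
runs.
So an optimal order for either version decides whether $\Gamma$ is $3$-colorable.

By \eqref{EQ_SIGMA}, an algorithm with running time $O(2^{\delta\sigma\log t(\sigma)})$ would decide this in time $O(2^{4c\delta N})+N^{O(1)}$.
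For $\delta=\varepsilon/(4c)$, this contradicts Proposition \ref{PROP_ETH}.
\end{proof}

\section{Conclusions}

We have determined the running time of the alphabet ordering problem under ETH, up to a constant factor in the exponent.
It is controlled by the size of the alphabet and the average number $r/\sigma$ of runs per letter.
We have not tried to optimize the constant, and Algorithm \ref{ALGO_MAIN} uses exponential space.

The appendix decides whether $r=\sigma$ in polynomial time, while Theorem \ref{THM_SHARP} gives an exponential lower bound for words with $r\leq2\sigma$.
We do not know what happens just above $\sigma$.
Can one decide whether $r\leq\sigma+k$ in polynomial time for each fixed $k$, and if so, must the degree of the polynomial grow with $k$?

\appendix

\section{Algorithm for Clustering Words}\label{SEC_CLUSTER}

A word is \emph{clustering} for an order if its BWT has exactly $\sigma$ runs.
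Ferenczi and Zamboni \cite{cFZ2} characterized this property by a condition that relates two orders on the alphabet.
We show that the two relations need not be assumed transitive.
What remains is a system of parity equations.

For distinct letters $a,b\in\Sigma$ take unknowns $\xi(a,b),\eta(a,b)\in\{\pm1\}$, subject to $\xi(b,a)=-\xi(a,b)$ and $\eta(b,a)=-\eta(a,b)$.
Impose the equations
\begin{equation}\label{EQ_PARITY}
\eta(a,b)=\xi(c,d)\quad\mbox{whenever $auc$ and $bud$ are factors with $a\neq b$ and $c\neq d$.}
\end{equation}
In the sentinel version we add the equations $\xi(\sent,c)=1$ for all $c\neq\sent$.

We will use the modular decomposition of a tournament \cite{cGallai,cEHR}.
A non-empty set $U$ of vertices is a \emph{module} if each vertex outside $U$ either beats all of $U$ or loses to all of $U$.
The modules of the subtournament on a module $U$ are exactly the modules contained in $U$.
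A module is \emph{strong} if every module that meets it contains it or is contained in it.
The decomposition theorem states the following.
\begin{itemize}
\item The strong modules form a tree under inclusion. The children of a strong module with at least two vertices, called its \emph{parts}, partition it.
\item The tournament induced on these parts is either transitive or prime. Here \emph{prime} means that it has at least three vertices and no modules except singletons and the whole set.
\item A module that is not strong is a union of consecutive parts of a strong module of the transitive kind.
\end{itemize}
We call the strong modules of the second kind \emph{prime modules}.
They are exactly the modules that have at least two vertices and are strongly connected.
So whether a module is prime, and what its parts then are, depends only on the subtournament on it.

\begin{theo}\label{THM_CLUSTER}
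In either version, a primitive word is clustering for some order if and only if the above system has a solution.
We can decide this, and find such an order if there is one, in polynomial time.
\end{theo}

\begin{proof}
Suppose that $w$ is clustering for $<$.
Let $\xi(c,d)=1$ when $c<d$, and let $\eta(a,b)=1$ when the run of $a$ precedes the run of $b$.
If $auc$ and $bud$ are factors, then there are rotations with labels $a$, $b$ and prefixes $uc$, $ud$.
Comparing them gives \eqref{EQ_PARITY}.

Conversely, take a solution.
Define a tournament $\TTT$ on $\ZZ/n\ZZ$ by letting $i$ beat $j$ when $\xi(c,d)=1$, where $c$ and $d$ are the letters of rotations $i$ and $j$ at their first mismatch.
For $a\in\Sigma$ let
$$
F_a=\{i:~w_i=a\}\quad\mbox{and}\quad L_a=\{i:~w_{i-1}=a\}.
$$
The set $F_a$ is a module by the definition of $\TTT$, and $L_a$ is a module by \eqref{EQ_PARITY}.
Removing a common first letter does not change the first mismatch.
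So $i\mapsto i+1$ is an isomorphism from the subtournament on $F_a$ to the subtournament on $L_a$.
It maps the prime modules inside $F_a$ bijectively to those inside $L_a$, and it maps parts to parts.

We thus have an injective partial map $U\mapsto U+1$ on the prime modules, defined when $U$ lies inside some $F_a$.
This map has no cycle.
Otherwise two distinct elements $i,j$ of a prime module would satisfy $w_{i+m}=w_{j+m}$ for all $m\geq0$, contrary to primitivity.
So the prime modules fall into finite chains.
Order the parts of the first module in each chain arbitrarily, and carry this order along the chain.
Order the parts of every other strong module as in $\TTT$, with winners first.

These choices define an order $\prec$ on $\ZZ/n\ZZ$, in which $i$ and $j$ are compared through their parts in the least strong module containing both.
By the decomposition theorem, every module is an interval for $\prec$.
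The same theorem shows that a prime module with $i$ and $j$ in different parts lies inside every module that contains $i$ and $j$.
If there is no such prime module, then $i\prec j$ exactly when $i$ beats $j$.
In both cases our construction gives
\begin{equation}\label{EQ_SHIFT}
i\prec j\iff i+1\prec j+1\qquad\mbox{for distinct }i,j\in F_a.
\end{equation}

Order $\Sigma$ by letting $a<b$ when the interval $F_a$ precedes the interval $F_b$.
By \eqref{EQ_SHIFT} and induction on the length of the common prefix, $\prec$ is the lexicographic order of the rotations for $<$.
Each $L_a$ is an interval, so the BWT has one run for each letter.
In the sentinel version, the rotation starting with $\sent$ beats all others.
It is then the first part of the root, which is of the transitive kind, and so $\sent$ is the least letter.

Each equation in \eqref{EQ_PARITY} comes from a pair of rotations, so there are at most $n^2$ of them.
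Each involves two signs, so the system is solved by propagating signs along a graph.
The modular decomposition of $\TTT$ can also be computed in polynomial time \cite{cMdM}.
\end{proof}

\end{document}
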